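\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\nz}[1]{\lVert #1\rVert_{\Z}}

\title{Pisot and Salem multipliers for non-Rajchman self-conformal measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the multiplier groups of the $C^{1+\alpha}$ iterated function systems on the line that carry a non-Rajchman self-conformal measure. First, with no separation assumption, we prove that such a group is generated by a Pisot or a Salem number. Second, we show that every Pisot and every Salem number occurs, for a $C^\infty$ system that is not $C^1$-conjugate to a self-similar one and none of whose self-conformal measures is Rajchman. Thus the Pisot condition, which is necessary for self-similar measures, is not necessary for self-conformal measures, and the Salem numbers are exactly the additional cases.
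\end{abstract}

\section{Introduction}
\subsection{Main results}
Write $e(x)=e^{-2\pi i x}$. A Borel probability measure $\mu$ on $\R$ is \emph{Rajchman} if its Fourier transform
\[
\widehat\mu(\xi)=\int e(\xi x)\,d\mu(x)
\]
tends to $0$ as $|\xi|\to\infty$. For self-similar measures, the failure of this property is an arithmetic phenomenon governed by Pisot numbers. This paper identifies the corresponding restriction for self-conformal measures.

By an \emph{IFS} (iterated function system) we mean a finite family $\Phi=\{f_i\}_{i\in\mathcal A}$ of $C^1$ self-maps of $[0,1]$, with $0<|f_i'|<1$ and without a common fixed point. Its attractor is denoted by $X_\Phi$. Each strictly positive probability vector $(p_i)$ determines a \emph{self-conformal measure}, the unique probability measure with $\mu=\sum_ip_i\,f_i\mu$. For a non-empty word $w=w_1\cdots w_n$ put $f_w=f_{w_1}\circ\cdots\circ f_{w_n}$. The \emph{multiplier} $m_w$ is the derivative of $f_w$ at its fixed point, and the \emph{multiplier group} is
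\[
G_\Phi=\langle\,|m_w| : w \text{ a non-empty word}\,\rangle\leq(\R_{>0},\times).
\]
It is invariant under $C^1$ conjugacy. If $\Phi$ is self-similar, it is generated by the contraction ratios.

Let $\beta>1$ be an algebraic integer whose other conjugates lie in the closed unit disc. It is a \emph{Pisot number} if they all lie in the open disc, and a \emph{Salem number} otherwise. A theorem of Br\'emont \cite{Bre} (see also \cite{VY,Rap}) shows that the ratios of a non-Rajchman self-similar measure are powers of one Pisot number.

Recently Algom, Ben Ovadia, Rodriguez Hertz and Shannon \cite[Theorem 1.1]{ABRS} found a non-Rajchman measure for a $C^\infty$ IFS that is not $C^1$-conjugate to a self-similar IFS. Their system is \emph{$\lambda$-pseudo-affine}: it consists of two increasing maps with disjoint images, whose derivatives equal $\lambda$ on the attractor. They take $\lambda=1/q$ with $q$ a large integer, and the measure has equal weights. This raises the question of which slopes, and more generally which multiplier groups, allow non-decay. Our two main results answer it.

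\begin{theorem}\label{thm:rigid}
Let $\Phi$ be a $C^{1+\alpha}$ IFS, $\alpha>0$. If some self-conformal measure of $\Phi$ is not Rajchman, then $G_\Phi=\beta^{\Z}$, where $\beta$ is a Pisot or a Salem number.
\end{theorem}

The maps may overlap and may reverse orientation. In view of Br\'emont's theorem one might expect that Salem numbers can be removed from the statement. They cannot.

\begin{theorem}\label{thm:example}
Let $\beta$ be a Pisot or a Salem number, and let $k_0,k_1\geq1$ be integers with $\beta^{-k_0}+\beta^{-k_1}<1$. There is an IFS $\Phi=\{f_0,f_1\}$ such that:
\begin{enumerate}
\item the $f_i$ are $C^\infty$ and increasing, $0=f_0(0)<f_0(1)<f_1(0)<f_1(1)=1$, and $f_i'\equiv\beta^{-k_i}$ on $X_\Phi$;
\item $\Phi$ is not $C^1$-conjugate to a self-similar IFS, even on its attractor;
\item no self-conformal measure of $\Phi$ is Rajchman.
\end{enumerate}
\end{theorem}

Taking $k_1=k_0+1$ large, or $k_0=k_1=1$, we obtain the following classification.

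\begin{corollary}\label{cor:class}
Fix a regularity class $C^s$, $1<s\leq\infty$.
\begin{enumerate}
\item A subgroup of $\R_{>0}$ is the multiplier group of a $C^s$ IFS with a non-Rajchman self-conformal measure if and only if it is generated by a Pisot or a Salem number.
\item For $0<\lambda<1/2$, there is a $C^s$ $\lambda$-pseudo-affine IFS with a non-Rajchman self-conformal measure if and only if $\lambda^{-1}$ is a Pisot or a Salem number.
\end{enumerate}
\end{corollary}

Finally, Proposition~\ref{prop:exponent} gives the optimal decay exponent in the second main theorem of \cite{ABRS} when the contraction is the reciprocal of a Pisot number.

\subsection{Background}
Erd\H{o}s and Salem settled the Rajchman problem for Bernoulli convolutions; see \cite{Erd,Sal}. For self-similar measures, Li and Sahlsten \cite{LS} proved the Rajchman property when the group generated by the ratios is dense. The discrete case was treated by Br\'emont \cite{Bre} and by Varj\'u and Yu \cite{VY}. The latter also obtain logarithmic decay when the generator is neither Pisot nor Salem. In their work Salem numbers obstruct a rate of decay, but the measures are still Rajchman. Higher-dimensional versions are due to Rapaport \cite{Rap} and to Feng and Yi \cite{FY}. The arguments in the discrete case use convolution or product structures that a self-conformal measure does not have.

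The result closest to Theorem~\ref{thm:rigid} is that of Algom, Rodriguez Hertz and Wang \cite{ARW21}. They show that all self-conformal measures of a $C^{1+\alpha}$ IFS are Rajchman if the numbers $\log|m_i|$, $i\in\mathcal A$, do not lie in a translate of a lattice. Theorem~\ref{thm:rigid} contains this statement, and it also covers the lattice case, where to our knowledge no arithmetic restriction on the lattice was known for general $C^{1+\alpha}$ systems.

For $C^2$ systems there is polynomial decay unless the IFS is conjugate to one whose second derivatives vanish on the attractor \cite{ARW23,BS}. Such systems need not be conjugate to self-similar ones \cite{ABRS0}, so Br\'emont's theorem does not apply to them. Baker and Banaji \cite{BB} prove the Rajchman property for certain systems that are conjugate to self-similar ones, and show that the decay can be arbitrarily slow. The example of \cite{ABRS} is built from a single defect in the geometry of a Cantor set. The examples in Theorem~\ref{thm:example} use infinitely many corrections, on all scales.

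\subsection{Resonant numbers and proof sketch}
Let $\nz{x}$ be the distance from $x$ to $\Z$. The proof of Theorem~\ref{thm:rigid} passes through the following notion.

\begin{definition}\label{def:res}
Let $h>0$. A number $b>1$ is \emph{$h$-resonant} if for all $c,\varepsilon>0$ and all sufficiently large $N$, the set
\[
B_N(b,c,\varepsilon)=\Big\{x\in\R:\ |x|\leq b^{cN},\ \sum_{n=0}^{N-1}\nz{xb^n}^2\leq\varepsilon N\Big\}
\]
contains at least $b^{hcN}$ points at mutual distances at least $2$.
\end{definition}

We first show that if $\mu$ is not Rajchman, then every $b>1$ in the closure of $G_\Phi$ is resonant. A weak limit of the phases $e(\xi f_w(0))$ gives a measurable eigenfunction on the space of limit geometries of $\Phi$. This eigenfunction is nearly continuous, so it nearly forgets the remote past. Two points with different pasts and the same future then differ by an element of $B_N(b,c,\varepsilon)$. Similar reasoning appears in Host's description of the eigenvalues of substitutions \cite{Host}. Our counting step was suggested by the entropy inequality of Einsiedler and Lindenstrauss for solenoids \cite{EL}.

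We then show that resonance forces $b$ to be Pisot or Salem. Pisot's classical argument \cite[Chapter I]{Sal} needs errors that are square summable, or at least small in terms of $|x|$. Ours are only small on average, and Hadamard's inequality then loses a factor $N^{N/2}$. We avoid this loss by using many values of $x$ at once. The nearest integers to $xb^n$ give many short vectors in a lattice of rank $N$. The reverse Minkowski method of Regev and Stephens-Davidowitz \cite{RS}, together with the slicing theorem of Klartag and Lehec \cite{KL}, turns them into a sublattice of small determinant. The canonical such sublattice is compatible with the shift, and this produces a linear recurrence.

For Theorem~\ref{thm:example} we perturb the self-similar set of sums $\sum\zeta_n\beta^{-n}$. If $\beta$ is a Salem number, the conjugates on the unit circle make the error in Erd\H{o}s' argument perform a random walk. We group the non-zero digits into nested clusters. A long time after each cluster we insert an element of $\Z[\beta]$ that almost cancels the error it caused. The delay makes the IFS smooth, and the rarity of large clusters makes the insertions harmless. Controlling the central direction of a non-hyperbolic toral automorphism is also a theme in the work of Lindenstrauss and Schmidt \cite{LSch}.

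\section{Preliminaries}

\subsection{Words and limit charts}\label{sec:charts}
Fix a $C^{1+\alpha}$ IFS and a self-conformal measure $\mu$ with weights $(p_i)$. Write $p_w=p_{w_1}\cdots p_{w_n}$, and let $f_\varnothing$ be the identity. For $\omega\in\mathcal A^{\mathbb N}$ let $x(\omega)=\lim_n f_{\omega_1\cdots\omega_n}(0)$, so that $\mu$ is the law of $x(\omega)$ under $p^{\mathbb N}$. By bounded distortion there is $\theta<1$ such that $|f_w'|\leq\theta^{|w|}$ and
\begin{equation}\label{eq:dist}
\Big|\log\frac{f_v'(f_w(x))}{f_v'(f_w(y))}\Big|\lesssim\theta^{|w|}|x-y|^\alpha
\qquad\text{for all words }v,w\text{ and }x,y\in[0,1].
\end{equation}
In particular, among the prefixes of an infinite word, or the suffixes of a left-infinite word, only $O_K(1)$ words $w$ have $|f_w'(0)|$ in a given interval $[a,Ka]$.

For $R\geq1$, let $\W_R$ be the set of words that satisfy $|f_w'(0)|\leq1/R$ and have no proper prefix doing so. Every $\omega$ has exactly one prefix in $\W_R$. Hence $\mu=\sum_{w\in\W_R}p_w\,f_w\mu$. For $w\in\W_R$ we have $|f_w'|\asymp1/R$ and $|w|\gtrsim\log R$.

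We also need the standard fact that for some $h_0>0$,
\begin{equation}\label{eq:frost}
\mu(J)\lesssim|J|^{h_0}\qquad\text{for every interval }J.
\end{equation}
Indeed, choose words $u,u'$ of equal length such that $f_u$ and $f_{u'}$ have disjoint images. As long as $|w|\leq c\log(1/|J|)$, with $c$ a small constant, a short interval $J$ misses the image of $f_{wu}$ or that of $f_{wu'}$. So each successive block of $|u|$ symbols has a fixed conditional probability of excluding $J$.

Let $\cP$ be the set of finite and left-infinite words. Two elements are close if they have a long common suffix; this makes $\cP$ a compact metric space in which the finite words are isolated. For a finite word $\eta$ put
\[
H_\eta(x)=\frac{f_\eta(x)-f_\eta(0)}{f_\eta'(0)}.
\]
By \eqref{eq:dist}, $\eta\mapsto H_\eta$ extends to a continuous map $\cP\to C^1([0,1])$, with $H_\eta'\asymp1$ and with $H_\eta'$ uniformly H\"older. These are the limit geometries of Sullivan and Bedford--Fisher \cite{Sul,BF}. For $\eta\in\cP$ and a finite word $w$,
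\begin{equation}\label{eq:chart}
H_\eta\circ f_w=\tau_w(\eta)+r_w(\eta)H_{\eta w},
\qquad \tau_w(\eta)=H_\eta(f_w(0)),\quad r_w(\eta)=(H_\eta\circ f_w)'(0).
\end{equation}
This is immediate for finite $\eta$, and follows in general by continuity. Finally, set
\[
Z=\cP\times\R^*,\qquad T_w(\eta,t)=(\eta w,\;t\,r_w(\eta)).
\]
The map $T_w$ is a homeomorphism of $Z$ onto the open and closed set $Z_w=\{(\eta,t):\eta\text{ ends with }w\}$.

\subsection{Euclidean lattices}
A \emph{lattice} is a free abelian group $E$ of finite rank with a Euclidean norm on $E\otimes\R$. For a subgroup $\Lambda$, let $\det\Lambda$ be its covolume in its span, with $\det\{0\}=1$. If $\Lambda$ is primitive, then $E/\Lambda$ is a lattice for the quotient norm, and $\det E=\det\Lambda\cdot\det(E/\Lambda)$.

Only finitely many subgroups have determinant below a given bound. Among the subgroups of least determinant, let $E^+$ be one of largest rank. It is primitive, $\det E^+\leq1$, and $(E^+)^+=E^+$. It is a term of the Harder--Narasimhan filtration \cite{Gra}, and it has the following well-known property.

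\begin{lemma}\label{lem:HN}
If $S:E\to F$ is a homomorphism of lattices of operator norm at most $1$, then $S(E^+)\subset F^+$.
\end{lemma}

\begin{proof}
Let $\Lambda=E^+\cap S^{-1}(F^+)$. By minimality, $\det(E^+/\Lambda)\leq1$. The induced map $E^+/\Lambda\to F/F^+$ is injective and has norm at most $1$, so its image has determinant at most $1$. Hence $\det(F^++S(E^+))\leq\det F^+$. By the choice of $F^+$ the two groups have the same rank, and so they are equal.
\end{proof}

The slicing theorem \cite{KL} gives an absolute constant $L_0$ with the following property. If $V\subset\R^n$ is an origin-symmetric convex body of volume $1$ whose covariance matrix is scalar, then $\int_V|x|^2dx\leq L_0^2n$. The next lemma follows from it by the method of \cite[Section 6]{RS}, which builds on \cite{SW}. We include the deduction.

\begin{lemma}\label{lem:RM}
There is an absolute constant $C_0$ such that a lattice $E$ of rank $n$ with $\det E^+=1$ has at most $C_0^n$ points of norm at most $\sqrt n$.
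\end{lemma}

\begin{proof}
Call a lattice \emph{stable} if $\det E=\det E^+=1$. We first reduce to this case. The norms below the given one for which all subgroups have determinant at least $1$ form a compact set. Choose one that minimizes $\det E$; this can only increase the number of short points. Suppose $\det E>1$. Then $E^+$ has smaller rank than $E$, and by Lemma~\ref{lem:HN} it contains every subgroup of determinant $1$. All other subgroups have determinant bounded away from $1$. So we may slightly shrink the orthogonal complement of $E^+$, which contradicts minimality.

Let $V(E)$ be the Voronoi cell and $m(E)=\int_{V(E)}|x|^2dx$. We show by induction on $n$ that $m(E)\leq L_0^2n$ for stable $E$. Stable lattices form a compact set by Mahler's criterion, so we may assume that $E$ maximizes $m$ among them.

Suppose $E$ has a subgroup $\Lambda$ of determinant $1$ and rank strictly between $0$ and $n$. Then $\Lambda$ and $E/\Lambda$ are stable, and $V(\Lambda)\times V(E/\Lambda)$ is a fundamental domain for $E$. Thus $m(E)\leq m(\Lambda)+m(E/\Lambda)\leq L_0^2n$.

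Otherwise, $AE$ is stable for all $A\in SL_n(\R)$ near the identity, so
\[
A\longmapsto m(AE)=\int_{V(E)}\min_{y\in E}|A(x-y)|^2dx
\]
has a local maximum at the identity. For $x$ in the interior of $V(E)$ the minimum there is attained only at $y=0$. By dominated convergence, the derivative in a traceless direction $B$ is $2\int_{V(E)}\langle x,Bx\rangle dx$. This vanishes for all such $B$, so the covariance of $V(E)$ is scalar and the slicing theorem applies.

It follows that at least half of $V(E)$ lies within distance $L_0\sqrt{2n}$ of the origin. The translates of this half by the points being counted have disjoint interiors. They lie in a ball of radius $(1+\sqrt2L_0)\sqrt n$, whose volume is $e^{O(n)}$.
\end{proof}

\section{Proof of Theorem \ref{thm:rigid}}
We keep the notation of Section~\ref{sec:charts}, and assume that $\mu$ is not Rajchman.

\subsection{Construction of an eigenfunction}

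\begin{proposition}\label{prop:eigen}
There are a non-zero Radon measure $U$ on $Z$ and a Borel function $\psi:Z\to\mathbb C$, with $|\psi|=1$, such that:
\begin{enumerate}
\item $U(\cP\times\{a\leq|t|\leq2a\})$ is bounded uniformly in $a>0$;
\item for every word $w$ and Borel set $A$ we have $U(T_wA)=p_wU(A)$, and
\begin{equation}\label{eq:eigen}
\psi(T_w(\eta,t))=e(t\,\tau_w(\eta))\,\psi(\eta,t)\qquad\text{for $U$-almost every }(\eta,t);
\end{equation}
\item for every $b$ in the closure of $G_\Phi$ there is $\gamma\in\{b,-b\}$ such that $U$ is invariant under $(\eta,t)\mapsto(\eta,\gamma t)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $\xi\neq0$ put $t_w=\xi f_w'(0)$, and consider the complex Radon measure
\[
\Psi_\xi=\sum_{w}p_w\,e(\xi f_w(0))\,\delta_{(w,t_w)},
\]
where the sum is over all finite words. By the remark after \eqref{eq:dist}, $|\Psi_\xi|$ satisfies the bound in (1), uniformly in $\xi$. Directly from the definitions,
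\begin{equation}\label{eq:Psi}
\Psi_\xi|_{Z_w}=p_w\,(T_w)_*\big(e(t\,\tau_w(\eta))\,\Psi_\xi\big).
\end{equation}
Choose $|\xi_k|\to\infty$ such that $\inf_k|\widehat\mu(\xi_k)|>0$ and $\Psi_{\xi_k}$ converges vaguely to some $\Psi$. The limit satisfies \eqref{eq:Psi} and gives no mass to finite words.

To see that $\Psi\neq0$, take $\chi\in C_c(\R)$ equal to $1$ near $0$. Define $F\in C_c(Z)$ to be zero over the empty word, and
\[
F(\eta i,t)=\big(\chi(t)-\chi(t/r_i(\eta))\big)\,\widehat{H_{\eta i}\mu}(t),\qquad i\in\mathcal A.
\]
We have $e(\xi f_w(0))\widehat{H_w\mu}(t_w)=\widehat{f_w\mu}(\xi)$. So for large $|\xi|$ the sum telescopes:
\[
\int F\,d\Psi_\xi
=\E\Big[e(\xi x(\omega))\sum_{n\geq1}\big(\chi(t_{\omega_1\cdots\omega_n})-\chi(t_{\omega_1\cdots\omega_{n-1}})\big)\Big]=\widehat\mu(\xi).
\]
Thus $\int F\,d\Psi\neq0$. Let $\Psi=\psi U$ be the polar decomposition. Then (1) holds, and (2) follows from \eqref{eq:Psi}.

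For (3) we use the maximum principle of Choquet and Deny \cite{CD}. Fix a real $g\in C_c(\R^*)$, and put
\[
\varphi(x,s)=\int g\big(s\,t\,H_\eta'(x)\big)\,dU(\eta,t),\qquad x\in[0,1],\ s\in\R^*.
\]
By (1), $\varphi$ is bounded, and uniformly continuous for the multiplicative structure of $\R^*$. Differentiating \eqref{eq:chart} gives $r_i(\eta)H_{\eta i}'(x)=H_\eta'(f_i(x))f_i'(x)$. Since $U=\sum_ip_i(T_i)_*U$, we get
\begin{equation}\label{eq:harm}
\varphi(x,s)=\sum_ip_i\,\varphi\big(f_i(x),\,sf_i'(x)\big).
\end{equation}
Fix a non-empty word $w$, with fixed point $\bar x$ and multiplier $m$. The function $\Delta(x,s)=\varphi(x,ms)-\varphi(x,s)$ also satisfies \eqref{eq:harm}. Suppose $\Delta_0=\sup\Delta>0$. Iterating \eqref{eq:harm} gives
\[
\Delta_0-\Delta\big(f_w^k(x),\,s(f_w^k)'(x)\big)\leq p_w^{-k}\big(\Delta_0-\Delta(x,s)\big).
\]
Given $K$, choose $k_0$ large, and then $(x,s)$ with $\Delta(x,s)$ very close to $\Delta_0$. Put $s'=s(f_w^{k_0})'(x)$. Applying the last inequality for $k_0\leq k<k_0+K$ and using uniform continuity, we find $\Delta(\bar x,m^js')\geq\Delta_0/2$ for $0\leq j<K$. Summing over $j$ gives $2\sup|\varphi|\geq K\Delta_0/2$, which fails for large $K$. The same argument applies to $-\Delta$, so $\Delta=0$.

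For every word $v$, (2) gives
\[
\int_{Z_v}g(st)\,dU=p_v\,\varphi\big(f_v(0),\,sf_v'(0)\big),
\]
and we have just shown that this is unchanged by $s\mapsto ms$. Hence $U$ is invariant under multiplication of $t$ by any multiplier. The numbers that preserve $U$ form a closed subgroup of $\R^*$, and (3) follows.
\end{proof}

\subsection{From the eigenfunction to resonance}

\begin{proposition}\label{prop:res}
Let $0<h<h_0$, with $h_0$ as in \eqref{eq:frost}. Every $b>1$ in the closure of $G_\Phi$ is $h$-resonant.
\end{proposition}

\begin{proof}
Fix $\varepsilon>0$, and let $\gamma=\pm b$ preserve $U$. Implied constants may depend on $b$, but not on the parameters $R\geq1$ and $N$ below. The sets $A_R=\cP\times\{R\leq|t|<bR\}$ are fundamental domains for $\gamma^\Z$. We normalize $U$ so that they all have measure $1$.

Choose independently a point $(\eta,t)$ with law $U|_{A_R}$, a word $w\in\W_R$ with probability $p_w$, and a sequence $\omega$ with law $p^{\mathbb N}$. For $n\geq0$ let $v_n$ be the prefix of $\omega$ in $\W_{b^n}$. Write $y=x(\omega)=f_{v_n}(y_n)$, where $y_n$ is coded by the rest of $\omega$. Put
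\[
x_w=t\,H_\eta(f_w(y)),\qquad z_n(w)=(\eta_n,t_n)=T_{wv_n}(\eta,\gamma^nt).
\]
Then $|x_w|\lesssim R$, and $t_n$ lies in a fixed compact set $J\subset\R^*$. The point $(\eta,\gamma^nt)$ has law $U|_{A_{Rb^n}}$. So \eqref{eq:chart} and \eqref{eq:eigen} give, almost surely,
\begin{equation}\label{eq:key}
e(\gamma^nx_w)\,\psi(\eta,\gamma^nt)=\psi(z_n(w))\,e\big(t_nH_{\eta_n}(y_n)\big).
\end{equation}

The word $wv_n$ determines $w$ and $v_n$. By Proposition~\ref{prop:eigen}(2), for every Borel set $A$,
\[
\mathbb P(z_n(w)\in A)\leq\sum_uU\big(A\cap T_uA_{Rb^n}\big)\lesssim U(A).
\]
Here the sum is over all words, and the last step uses that each point lies in boundedly many of the sets $T_uA_{Rb^n}$, by the remark after \eqref{eq:dist}. Approximating $\psi$ in $L^2(U|_{\cP\times J})$, we find a continuous function $\psi_0$, independent of $R$ and $n$, with $\E|(\psi-\psi_0)(z_n(w))|^2\leq\varepsilon$.

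Fix $N$. By Fubini's theorem and Markov's inequality we may fix $(\eta,t)$ and $\omega$ so that \eqref{eq:key} holds for all $w$ and $n$, and so that the words $w\in\W_R$ with
\begin{equation}\label{eq:good}
\sum_{n<N}|(\psi-\psi_0)(z_n(w))|^2\leq2\varepsilon N
\end{equation}
have total weight at least $1/2$.

We now compare $z_n(w)$ for different $w$. The words $\eta_n$ all end with $v_n$, and $|v_n|\gtrsim n$. Moreover,
\[
t_n=\gamma^nf_{v_n}'(0)\,s_w\,(1+o(1)),\qquad s_w=t\,(H_\eta\circ f_w)'(y),
\]
where $|s_w|\asymp1$ and the error tends to $0$ uniformly as $n\to\infty$. The function $\psi_0(\eta',t')e(t'H_{\eta'}(y'))$ is uniformly continuous on $\cP\times J\times[0,1]$. Hence there are $n_0$ and $\delta>0$, independent of $R$ and $N$, such that its values at $(z_n(w),y_n)$ and $(z_n(w'),y_n)$ differ by at most $\sqrt\varepsilon$ whenever $n\geq n_0$ and $|s_w-s_{w'}|\leq\delta$.

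By the pigeonhole principle there is a set $\mathcal G\subset\W_R$ of weight $\gtrsim\delta$ on which \eqref{eq:good} holds and $s_w$ varies by at most $\delta$. The factor $\psi(\eta,\gamma^nt)$ in \eqref{eq:key} has modulus one and does not depend on $w$. So for $w,w'\in\mathcal G$,
\[
16\sum_{n<N}\nz{(x_w-x_{w'})b^n}^2
\leq\sum_{n<N}|e(\gamma^nx_w)-e(\gamma^nx_{w'})|^2
\leq3(2+2+1)\varepsilon N+4n_0.
\]
The right side is at most $16\varepsilon N$ once $N\geq4n_0/\varepsilon$.

It remains to count. Consider the words $w$ for which $x_w$ lies in a given interval of length $4$. Their sets $f_w([0,1])$ lie in a single interval of length $O(1/R)$, so by \eqref{eq:frost} their total weight is $O(R^{-h_0})$. Hence $\{x_w:w\in\mathcal G\}$ contains $\gtrsim\delta R^{h_0}$ points at mutual distances at least $2$. Subtract one of them from all of them, and take $R$ to be a small constant multiple of $b^{cN}$. For large $N$ this gives at least $b^{hcN}$ such points in $B_N(b,c,\varepsilon)$.
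\end{proof}

\subsection{The arithmetic of resonant numbers}
This subsection does not involve the IFS. For an integer polynomial $Q=q\prod_i(z-\gamma_i)$, let $M(Q)=|q|\prod_i\max(1,|\gamma_i|)$ be its Mahler measure. For an algebraic number $b$, let $M(b)$ be the Mahler measure of its primitive minimal polynomial. We write $\sigma$ for the shift on sequences.

Fix $b\geq10$. For $0<\rho\leq1\leq R$, let $E(L,R,\rho)$ be the lattice of vectors $a=(a_0,\dots,a_{L-1})\in\Z^L$ with the norm
\[
\|a\|^2=R^{-2}a_0^2+\rho^{-2}\sum_{j=0}^{L-2}(a_{j+1}-ba_j)^2.
\]

\begin{lemma}\label{lem:det}
Let $E=E(L,R,\rho)$.
\begin{enumerate}
\item A subgroup $\Lambda$ of rank $k\geq1$ has $\det\Lambda\geq R^{-1}\rho^{1-k}$. If $a_0$ vanishes on $\Lambda$, then $\det\Lambda\geq1$.
\item If $j+L'\leq L$, $R'\geq4b^jR$ and $\rho\leq1/2$, then $S_j(a)=(a_j,\dots,a_{j+L'-1})$ defines a map $E\to E(L',R',2\rho)$ of norm at most $1$.
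\item Let $Q=\sum Q_iz^i\in\Z[z]$ be primitive of degree $1\leq d<L$. Let $F\subset E$ consist of the vectors with $\sum_iQ_ia_{j+i}=0$ for $0\leq j<L-d$. Then
\[
\det F\geq R^{-1}\Big(\frac{M(Q)}{b+2}\Big)^{L-d}
\qquad\text{and}\qquad
\det F\geq\rho^{-d}\,|Q(b)|\,M(Q)^{L-d-1}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose a basis of $\Lambda$ whose first non-zero entries are in distinct positions. In the orthonormal coordinates $a_0/R$ and $(a_j-ba_{j-1})/\rho$, the minor at these positions is triangular. Its diagonal entries are non-zero integers divided by $\rho$, except for an entry at position $0$, which is divided by $R$.

(2) We have $|a_j|\leq b^j|a_0|+\sum_{i<j}b^{j-1-i}|a_{i+1}-ba_i|\leq2b^jR\|a\|$. So each of the two parts of $\|S_ja\|^2$ is at most $\|a\|^2/4$.

(3) Identify the dual of $E$ with the integer polynomials of degree less than $L$. If $P=P(b)+(z-b)\widetilde P$, the dual norm is given by
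\[
\|P\|_*^2=R^2P(b)^2+\rho^2|\widetilde P|^2,
\]
where $|\cdot|$ is the Euclidean norm of the coefficients. By Gauss' lemma, the annihilator $F^\perp$ has basis $Q,zQ,\dots,z^{L-d-1}Q$. Since $F^\perp$ is dual to $E/F$,
\[
\det F=\det E\cdot\det F^\perp=R^{-1}\rho^{1-L}\det F^\perp.
\]
For every monic $P$, Landau's inequality gives $|PQ|\geq M(PQ)\geq M(Q)$. By Gram--Schmidt, the vectors $Q,zQ,\dots,z^{k-1}Q$ therefore span a volume of at least $M(Q)^k$ for the norm $|\cdot|$.

We have $|P|\leq|P(b)|+(b+1)|\widetilde P|\leq(b+2)\rho^{-1}\|P\|_*$. Hence $\det F^\perp\geq(\rho M(Q)/(b+2))^{L-d}$, which gives the first bound.

For the second, pass by a unipotent real change of basis to $Q$ and $(z-b)z^jQ$, $0\leq j<L-d-1$. The latter vectors vanish at $b$ and span a volume of at least $(\rho M(Q))^{L-d-1}$ for $\|\cdot\|_*$. The distance from $Q$ to their span is at least $R|Q(b)|$. This gives the second bound.
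\end{proof}

\begin{proposition}\label{prop:alg}
Let $0<c\leq1/20$. Suppose that $b\geq10$ is $h$-resonant and that $b^{hc}>C_0$. Then $b$ is algebraic, and $M(b)\leq(b+2)b^{3c}$.
\end{proposition}

\begin{proof}
Define $\rho$ by $2\rho=b^{-4/c}$, and put $E_N=E(N,b^{cN},\rho)$. Throughout, $N$ is large and $n=\lceil cN\rceil$.

\smallskip\noindent\emph{Step 1: $E_N^+$ is non-trivial.}
Let $\varepsilon=\rho^2/(4+4b^2)$. For $x\in B_N(b,c,\varepsilon)$, let $a_j$ be the nearest integer to $xb^j$. Then $a\in E_N$ has $\|a\|^2\leq4+N/2\leq N$. By resonance we obtain more than $C_0^N$ such vectors, so $\det E_N^+<1$ by Lemma~\ref{lem:RM}. By Lemma~\ref{lem:det}(1), $E_N^+$ contains a vector with $a_0\neq0$.

\smallskip\noindent\emph{Step 2: a recurrence.}
Let $E'=E(n,b^{2N},2\rho)$. By Lemma~\ref{lem:det}(1), the rank of $(E')^+$ is at most $1+cN/2<n$. So some non-zero integer vector is orthogonal to $(E')^+$ for the standard scalar product. View it as a polynomial $P_N$ of degree less than $n$.

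By Lemmas~\ref{lem:det}(2) and~\ref{lem:HN}, the maps $S_j$, $0\leq j\leq N-n$, send both $E_N^+$ and $E_{N+1}^+$ into $(E')^+$. Hence each vector $a$ in either group agrees, on the indices $0,\dots,N-n$, with an infinite rational sequence $\hat a$ annihilated by $P_N(\sigma)$.

For $a\in E_N^+$, the sequences $\hat a$ obtained from $P_N$ and from $P_{N-1}$ coincide. Indeed, their difference satisfies a recurrence of order less than $2n$ and starts with $2n$ zeros. Let $\cM_N$ be the $\Q$-span of all shifts of the sequences $\hat a$, $a\in E_N^+$. It is non-zero by Step 1.

\smallskip\noindent\emph{Step 3: the roots of the recurrence.}
Let $\cM$ be either $\cM_N$ or $\cM_N+\cM_{N+1}$. Let $Q$ be the minimal polynomial of $\sigma$ on $\cM$, normalized to be primitive. It divides $P_N$, so its degree satisfies $1\leq d<n$. We have $\cM=\ker Q(\sigma)$, because $\dim\cM\geq d=\dim\ker Q(\sigma)$.

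Put $L=N-2n$ and $R=4b^{n+c(N+1)}$, and let $F\subset E(L,R,2\rho)$ be the lattice of Lemma~\ref{lem:det}(3). The maps $S_j$, $0\leq j<n$, send $E_N^+$ (and $E_{N+1}^+$, in the second case) into $F$ with norm at most $1$. Their images span $F\otimes\Q$. By Lemma~\ref{lem:HN}, $F^+=F$, and so $\det F\leq1$. For large $N$, Lemma~\ref{lem:det}(3) now gives
\begin{equation}\label{eq:mahler}
M(Q)\leq(b+2)R^{1/(L-d)}\leq(b+2)b^{3c}<(b-1)^2,
\qquad |Q(b)|<M(Q)^{-N/2}.
\end{equation}
Since $|Q(b)|<1$, some root $\gamma$ satisfies $|\gamma-b|<1$. Thus $M(Q)\geq|\gamma|>b-1$. The remaining roots, counted with multiplicity, have modulus at most $M(Q)/|\gamma|<b-1$. They are therefore at distance more than $1$ from $b$. So $\gamma$ is the only root in the disc $|z-b|<1$, and
\[
|\gamma-b|\leq|Q(b)|\leq(b-1)^{-N/2}.
\]

\smallskip\noindent\emph{Step 4: stabilization.}
Let $\gamma_N$ be this root for $\cM=\cM_N$. Both $\gamma_N$ and $\gamma_{N+1}$ are roots of the polynomial attached to $\cM_N+\cM_{N+1}$. That polynomial has only one root in the disc, so $\gamma_N=\gamma_{N+1}$ for all large $N$. Since $\gamma_N\to b$, we get $b=\gamma_N$. The bound on $M(b)$ follows from \eqref{eq:mahler}.
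\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Let $\beta>1$ lie in the closure of $G_\Phi$, and fix $0<c\leq1/20$. By Proposition~\ref{prop:res}, all positive powers of $\beta$ are $h$-resonant with the same $h$. By Proposition~\ref{prop:alg}, $\beta$ is algebraic and
\[
M(\beta^m)\leq(\beta^m+2)\beta^{3cm}\qquad\text{for all large }m.
\]
If $m$ is a large prime, the conjugates of $\beta$ have distinct $m$-th powers. Then $\beta^m$ has the same degree as $\beta$ and $m$ times its logarithmic Weil height, so $M(\beta^m)=M(\beta)^m$. Letting $m\to\infty$ and then $c\to0$ gives $M(\beta)\leq\beta$. This says that $\beta$ is an algebraic integer with no other conjugate outside the closed unit disc.

So every element of the closure of $G_\Phi$ that exceeds $1$ is a Pisot or a Salem number. In particular the closure is countable, and hence discrete. It is non-trivial, so $G_\Phi=\beta^\Z$ for such a number $\beta$.
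\end{proof}

\section{Proof of Theorem \ref{thm:example}}
Let $d$ be the degree of $\beta$, and put $\lambda_i=\beta^{-k_i}$. For $z\in\Z[\beta]$ let $|z|_*=\sum_\iota|\iota(z)|$, where $\iota$ runs over the $d-1$ embeddings of $\Q(\beta)$ in $\mathbb C$ other than the identity. Traces are integers and $|\iota(\beta)|\leq1$, so
\begin{equation}\label{eq:trace}
\nz{z\beta^n}\leq|z|_*\qquad\text{for all }n\geq0.
\end{equation}

\subsection{Clusters and corrections}

\begin{lemma}\label{lem:approx}
There is $A>0$ such that for all $y\in\Z[\beta]$ and $j\geq1$, some $c\in\Z[\beta]$ satisfies $1\leq c\leq e^{Aj^2}$ and $|y+c|_*\leq e^{-j^2}$.
\end{lemma}

\begin{proof}
If $d=1$, take $c=1$. Otherwise, Minkowski's theorem gives a non-zero $\vartheta\in\Z[\beta]$ with $|\vartheta|_*\leq1/2$, and necessarily $|\vartheta|>1$. In the Minkowski embedding, $\vartheta^k\Z[\beta]$ is a lattice. It has a fundamental parallelepiped of size at most $B|\vartheta|^k$ in the identity coordinate and at most $B2^{-k}$ in the seminorm $|\cdot|_*$, with $B$ independent of $k$. Approximate the vector whose identity coordinate is $1+B|\vartheta|^k$ and whose other coordinates are those of $-y$, and take $k$ to be a large multiple of $j^2$.
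\end{proof}

Let $\zeta\in\{0,1\}^\Z$. A \emph{$0$-cluster} is a position $s$ with $\zeta_s=1$. For $j\geq1$, a \emph{$j$-cluster} is an occurrence in $\zeta$ of a word $0^jv0^j$, where $v$ begins and ends with $1$ and does not contain $0^j$. We call $j$ its \emph{level}, and the positions occupied by $0^jv0^j$ its \emph{window}. The cluster \emph{starts} at the position $s(I)$ of the first letter of $v$, and its \emph{length} is $|v|$. Put $\ell(I)=j+|v|$, with $\ell(I)=1$ for a $0$-cluster.

Write $I'\preceq I$ if the level of $I'$ is at most that of $I$ and the ones of $I'$ belong to $I$. This is a nested structure, and the clusters below $I$ are determined, up to translation, by $(j,v)$. If a cluster $I$ of level $j$ lies in a $(j+1)$-cluster, we denote the latter by $I^+$.

Fix a large integer $D$. Each cluster receives a position and a coefficient. For a $0$-cluster put $\pi(I)=s(I)$ and $c_I=1$. For a cluster of level $j\geq1$ put
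\[
\pi(I)=s(I)+D+\ell(I)^3.
\]
If $I'\preceq I$, then $s(I')-s(I)\leq\ell(I)-\ell(I')$, and so $\pi(I')\leq\pi(I)$. By induction on $j$, Lemma~\ref{lem:approx} lets us choose $c_I\in\Z[\beta]$, depending only on $(j,v)$, such that
\begin{equation}\label{eq:packet}
1\leq c_I\leq e^{Aj^2},\qquad |z_I|_*\leq e^{-j^2},
\qquad\text{where }z_I=\sum_{I'\preceq I}c_{I'}\,\beta^{\pi(I)-\pi(I')}\in\Z[\beta].
\end{equation}
For a $0$-cluster, $z_I=1$ and $|z_I|_*<d$. If $\zeta$ vanishes far to the left, define
\[
W_0(\zeta)=\sum_n\zeta_n\beta^{-n},\qquad W(\zeta)=\sum_Ic_I\,\beta^{-\pi(I)},
\]
where $I$ runs over all clusters. Then $W(\sigma\zeta)=\beta W(\zeta)$, and $W-W_0$ is the contribution of the levels $j\geq1$. A term of such a level satisfies
\begin{equation}\label{eq:term}
0<c_I\beta^{-\pi(I)}\lesssim\beta^{-D-s(I)-\ell(I)^3/2},
\end{equation}
with a constant independent of $D$. At most $\ell$ clusters have given values of $s$ and $\ell$, so the series converges.

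We record two estimates. Suppose that $\zeta$ and $\zeta'$ agree at all positions up to $n$. A cluster that is not common to both has $s+\ell>n$. Summing \eqref{eq:term} over these clusters gives
\begin{equation}\label{eq:lip}
|(W-W_0)(\zeta)-(W-W_0)(\zeta')|\lesssim\beta^{-D}\beta^{-n}.
\end{equation}
Next suppose also that $n\geq1$ and $\zeta_1=\zeta_1'=0$. Let $\partial W(\zeta)$ be the change in $W$ when $\zeta_1$ is replaced by $1$. Apart from the constant $\beta^{-1}$, it involves only clusters whose window contains position $1$, and these have $|s-1|\leq\ell$. Such a cluster contributes equally to $\partial W(\zeta)$ and $\partial W(\zeta')$ unless its window also contains $n+1$, which forces $\ell>n/2$. Hence, for every $m\geq1$,
\begin{equation}\label{eq:flat}
|\partial W(\zeta)-\partial W(\zeta')|\lesssim\beta^{-D}\sum_{\ell>n/2}\ell^2\beta^{\ell-\ell^3/2}\lesssim_m\beta^{-D}\beta^{-mn}.
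\end{equation}

\subsection{Construction of the IFS}
Consider the code words $u_0=0^{k_0}$ and $u_1=10^{k_1-1}$. For $\omega\in\{0,1\}^{\mathbb N}$, let $\zeta(\omega)$ be the sequence $u_{\omega_1}u_{\omega_2}\cdots$, written from position $1$ on and preceded by zeros. Put
\[
X_0(\omega)=W_0(\zeta(\omega)),\qquad X(\omega)=W(\zeta(\omega)).
\]
The map $X_0$ is the coding map of the self-similar system $\{\lambda_0x,\ \lambda_1x+\beta^{-1}\}$, which is strongly separated because $\lambda_0+\lambda_1<1$. So if the code of the longest common prefix of $\omega$ and $\omega'$ has length $n$, then $|X_0(\omega)-X_0(\omega')|\asymp\beta^{-n}$. By \eqref{eq:lip},
\[
X(\omega)-X(\omega')=\big(1+O(\beta^{-D})\big)\big(X_0(\omega)-X_0(\omega')\big).
\]
For large $D$, the map $X$ is therefore an order-preserving homeomorphism onto a Cantor set $K$ with convex hull $[0,X(1^\infty)]$. We have
\[
X(0\omega)=\lambda_0X(\omega),\qquad X(1\omega)=\lambda_1X(\omega)+\phi(X(\omega)),
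\]
where $\phi(X(\omega))=\partial W(\sigma^{-k_1}\zeta(\omega))$. By \eqref{eq:flat}, $|\phi(x)-\phi(y)|\lesssim_m\beta^{-D}|x-y|^m$ for all $x,y\in K$ and all $m\geq1$.

Fix a smooth function $\chi:[0,1]\to[0,1]$ that equals $0$ near $0$ and $1$ near $1$. On each gap $(a,a')$ of $K$ define
\[
\phi(x)=\phi(a)+(\phi(a')-\phi(a))\,\chi\Big(\frac{x-a}{a'-a}\Big).
\]
On the gaps we have $|\phi'|\lesssim\beta^{-D}$, and $|\phi^{(r)}(x)|\lesssim_r\operatorname{dist}(x,K)^2$ for each $r\geq1$. Also $\phi(x)-\phi(y)=O(|x-y|^2)$ for $y\in K$ and all $x$. By induction on $r$, the function $\phi$ is $C^\infty$ and all its derivatives vanish on $K$.

Fix $D$ so large that $0<\lambda_1+\phi'<1$, and put
\[
f_0(x)=\lambda_0x,\qquad f_1(x)=\lambda_1x+\phi(x).
\]
Then $f_i(X(\omega))=X(i\omega)$. After rescaling the convex hull of $K$ to $[0,1]$, this IFS satisfies part (1) of Theorem~\ref{thm:example}. The rescaling does not affect parts (2) and (3), so we ignore it.

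\begin{proof}[Proof of Theorem \ref{thm:example}(2)]
Suppose that a $C^1$ diffeomorphism $g$ conjugates $\Phi$, on its attractor, to a self-similar IFS. Differentiating at the fixed points shows that the ratios are $\lambda_0$ and $\lambda_1$. After an affine change of variable we may thus assume that $g(X(\omega))=X_0(\omega)$. Then $g(\lambda_0^nx)=\lambda_0^ng(x)$ on $K$, and differentiability at $0$ forces $g$ to be linear on $K$. So $X=\kappa X_0$ for a constant $\kappa$.

Let $\delta_j=c_I\beta^{-D-(j+1)^3}$, where $I$ is a $j$-cluster with $v=1$. Taking $\omega=10^\infty$ gives $\kappa=1+\sum_{j\geq1}\delta_j$. Now take $\omega=10^m10^\infty$, so that $\zeta(\omega)$ has two ones, at distance $n=k_1+mk_0$. They form separate clusters at the levels $j<n$, and a single cluster with $\ell=j+n+1$ at each level $j\geq n$. By \eqref{eq:packet} and \eqref{eq:term},
\[
\beta\big(\kappa X_0(\omega)-X(\omega)\big)
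\geq\delta_n-O\Big(\beta^{-D}\sum_{\ell>2n}\beta^{-\ell^3/2}\Big),
\qquad\delta_n\geq\beta^{-D-(n+1)^3}.
\]
This is positive for large $n$, a contradiction.
\end{proof}

\subsection{Non-decay of the Fourier transform}
Fix positive weights $(p_0,p_1)$, and let $\mu$ be the law of $X(\omega)$. Let $\zeta\in\{0,1\}^\Z$ be the stationary process obtained by concatenating independent code words with these weights. It is a function of a stationary irreducible finite Markov chain, which records the current code word and the position inside it. The chain is ergodic, and its entropy is
\begin{equation}\label{eq:entropy}
\frac{-p_0\log p_0-p_1\log p_1}{p_0k_0+p_1k_1}<\log\beta,
\end{equation}
because $\sum_ip_i\log(\lambda_i/p_i)\leq\log(\lambda_0+\lambda_1)<0$.

With $q=p_0^{1/k_0}<1$, we have for any given interval of positions
\begin{equation}\label{eq:runs}
\begin{aligned}
\mathbb P(\zeta\text{ vanishes on an interval of length }j)&\lesssim q^j,\\
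\mathbb P(\zeta\text{ contains no }0^j\text{ in an interval of length }n)&\leq(1-p_0^j)^{\lfloor n/j\rfloor}.
\end{aligned}
\end{equation}
The second bound holds because, given the past of the chain, the next $j$ digits vanish with probability at least $p_0^j$.

Let $\zeta^{[N]}$ be obtained from $\zeta$ by replacing the digits at positions $\leq-N$ by zeros, and put $Y_N=W(\zeta^{[N]})$.

\begin{proposition}\label{prop:conv}
The sequence $Y_N \bmod 1$ converges in probability in $\R/\Z$.
\end{proposition}

\begin{proof}
Almost surely every cluster $I$ of $\zeta^{[N]}$ has a parent $I^+$, and $\pi$ tends to infinity along its ancestors. Grouping each cluster with $\pi\leq0$ under its last ancestor with $\pi\leq0$, we get
\begin{equation}\label{eq:split}
Y_N=\sum_{\pi(I)>0}c_I\beta^{-\pi(I)}+\sum_{\pi(I)\leq0<\pi(I^+)}z_I\beta^{-\pi(I)}.
\end{equation}
Fix $M\geq1$. Consider the terms of the first sum with $\ell(I)\leq M$ and those of the second with $\ell(I^+)\leq M$. They depend only on the digits to the right of $-D-M^3-M$, so they do not depend on $N$ once $N$ is large. It suffices to show that the expected value of $\nz{\cdot}$ of the remaining terms tends to $0$ as $M\to\infty$, uniformly in $N$.

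\smallskip\noindent\emph{The first sum.}
For $j,m\geq1$, let $n_M(j,m)$ be the supremum over $N$ of the expected number of $j$-clusters of $\zeta^{[N]}$ with $\pi(I)=m$ and $\ell(I)>M$. Given $j$ and $m$, the length of such a cluster determines its start, and conversely.

The clusters whose window lies to the right of $-N$ are clusters of $\zeta$. By stationarity, their expected number is at most the probability that a $j$-cluster of $\zeta$ starts at $0$, which is $O(q^j)$. Any other cluster has one of $j$ possible starts, and it requires a run $0^j$ of $\zeta$ at a determined place. Hence $n_M(j,m)\lesssim jq^j$. By \eqref{eq:runs} we also have
\[
n_M(j,m)\leq\sum_{n>M-j}(1-p_0^j)^{\lfloor n/j\rfloor}\longrightarrow0\qquad\text{as }M\to\infty.
\]
The remaining terms of the first sum contribute at most
\[
\sum_{j,m\geq1}n_M(j,m)\min\big(1,e^{Aj^2}\beta^{-m}\big).
\]
Since $\sum_m\min(1,e^{Aj^2}\beta^{-m})\lesssim j^2$, this tends to $0$ by dominated convergence.

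\smallskip\noindent\emph{The second sum.}
Suppose $I^+$ has level $j$ and length $n$. It has at most $n$ children. By \eqref{eq:trace} and \eqref{eq:packet}, each child's term is within $d\,e^{-(j-1)^2}$ of an integer. The start of $I^+$ lies in $(-D-(n+j)^3,0]$. So the remaining terms contribute at most
\[
\sum_{j,n\geq1,\ j+n>M}d\,e^{-(j-1)^2}\,n\,\big(D+(n+j)^3\big)\,(1-p_0^j)^{\lfloor n/j\rfloor}.
\]
For fixed $j$, the sum over all $n$ is at most $e^{-(j-1)^2+O(j)}$. The full double series therefore converges, and its tail tends to $0$.
\end{proof}

The last step is in the spirit of Br\'emont's argument \cite{Bre} that a Rajchman self-similar measure of Pisot type is absolutely continuous.

\begin{proof}[Proof of Theorem \ref{thm:example}(3)]
We have $Y_{N+1}\circ\sigma=\beta Y_N$. By Proposition~\ref{prop:conv}, the vectors
\[
V_N=(Y_N,\beta Y_N,\dots,\beta^{d-1}Y_N)\bmod\Z^d
\]
converge in probability to some $V$ with values in $\R^d/\Z^d$. Moreover $V\circ\sigma=BV$, where $B$ is the companion matrix of the minimal polynomial of $\beta$.

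Suppose that $\mu$ is Rajchman. Let $\mathcal R_n$ be the event that a code word begins at position $n$. Conditionally on $\mathcal R_{1-N}$, the variable $\beta^{-N}Y_N$ has law $\mu$. For $\mathbf a\in\Z^d\setminus\{0\}$, the number $\xi=\sum_{i<d}a_i\beta^i$ is non-zero, and so
\[
\E\big[e(\mathbf a\cdot V_N)\,\mathbf 1_{\mathcal R_{1-N}}\big]=\mathbb P(\mathcal R_0)\,\widehat\mu(\xi\beta^N)\longrightarrow0.
\]
We may replace $V_N$ by $V$. Averaging over $N$ and applying the mean ergodic theorem gives $\E\,e(\mathbf a\cdot V)=0$. Thus the law of $V$ is Haar measure, and the toral endomorphism $B$ with Haar measure is a factor of the Markov chain. Its entropy is $\log M(\beta)=\log\beta$ \cite[Chapter 8]{Wal}, which contradicts \eqref{eq:entropy}.
\end{proof}

\section{Further comments}
Let $0<\lambda<1/2$, let $\mu_\lambda$ be the equal-weight measure of $\{\lambda x,\lambda x+1-\lambda\}$, and put $d_\lambda=\log2/\log(1/\lambda)$. Theorem 1.2 of \cite{ABRS} gives, for $1<s<\infty$, a $C^s$ diffeomorphism $g$ with constant derivative on $\operatorname{supp}\mu_\lambda$ such that $|\widehat{g\mu_\lambda}(\xi)|\lesssim|\xi|^{-\tau}$ for an explicit $\tau>0$. Ekstr\"om's construction \cite[Theorem 4]{Eks} has the same derivative property and attains every $\tau<d_\lambda/(2s)$. When $\lambda^{-1}$ is Pisot, it is shown in \cite[Section 5]{ABRS} that $\tau\leq d_\lambda/s$, by localizing to one cylinder. Using all cylinders at once closes the gap, and shows that Ekstr\"om's exponent is optimal.

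\begin{proposition}\label{prop:exponent}
Let $\lambda^{-1}>2$ be a Pisot number, and let $s=r+\alpha$ with $r\geq1$ an integer and $0<\alpha\leq1$. If $g$ is a $C^{r,\alpha}$ diffeomorphism whose derivative is constant on $\operatorname{supp}\mu_\lambda$, then
\[
\limsup_{|\xi|\to\infty}|\xi|^{d_\lambda/(2s)}\,|\widehat{g\mu_\lambda}(\xi)|>0.
\]
\end{proposition}

\begin{proof}
Put $\nu=g\mu_\lambda$. After rescaling we may assume $g'=1$ on $\operatorname{supp}\mu_\lambda$. This set is perfect, so the derivatives of orders $2,\dots,r$ vanish on it. Hence $g(y)-g(x)=y-x+O(|y-x|^s)$ there. By Erd\H{o}s' argument \cite{Erd}, $|\widehat{\mu_\lambda}(t_N)|\geq c_0>0$ for all $N\geq0$, where $t_N=\lambda^{-N}/(1-\lambda)$.

Let $N$ be large and $n=\lceil N/s\rceil+K$, with $K$ a large constant. Split $\nu$ into its $2^n$ cylinder pieces $\nu_w$ of level $n$. Each of them satisfies
\[
2^n|\widehat{\nu_w}(t_N)|=|\widehat{\mu_\lambda}(t_{N-n})|+O(\lambda^{sn-N})\geq c_0/2.
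\]
Take a smooth function $\chi$ of integral $1$ and small support, and put $\chi_n(x)=\lambda^{-n}\chi(\lambda^{-n}x)$. The functions $(e(t_N\,\cdot)\nu_w)*\chi_n$ have disjoint supports of length $O(\lambda^n)$, and their integrals are $\widehat{\nu_w}(t_N)$. By Cauchy--Schwarz and Plancherel, for every $L$,
\[
2^{-n}\lesssim\lambda^n\int|\widehat\nu(t_N+u)|^2|\widehat\chi(\lambda^nu)|^2\,du
\lesssim\sup_{|u|\leq t_N/2}|\widehat\nu(t_N+u)|^2+O_L\big((\lambda^nt_N)^{-L}\big).
\]
We have $2^{-n}\asymp t_N^{-d_\lambda/s}$ and $\lambda^nt_N\asymp t_N^{1-1/s}$. So the last term is negligible for large $L$, and the claim follows.
\end{proof}

Corollary~\ref{cor:class} classifies multiplier groups, not individual measures. Given an IFS whose group is generated by a Pisot or a Salem number, it does not decide which weights give a non-Rajchman measure. That question is not fully resolved even for self-similar systems; see \cite{Bre,FY}. The proof of Theorem~\ref{thm:rigid} gives no rate of decay, and it does not cover systems that are only $C^1$.

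\end{document}
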